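\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bx}{\mathbf x}
\newcommand{\la}{\lambda}

\title{A dimension threshold for Cox percolation on Poisson flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small {\bf Abstract:} We study the Boolean model whose centres form a Cox point process on an isotropic Poisson process of $m$-dimensional flats in $\R^d$. If $2m>d$, for instance for planes in $\R^3$, the model percolates at every intensity $\la>0$, whatever the density of flats and the radius distribution. For bounded radii its percolation probability is $\exp(-\exp(\Theta(1/\la)))$ as $\la\downarrow0$. This answers two questions of Jahnel, T\'obi\'as and Cali. If $2m<d$ and the radii are bounded, there is a subcritical phase. Each moment of the cluster size is then finite for small $\la$, but for $m\ge2$ no intensity makes all moments finite. The case $d=2m\ge4$ remains open.}
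\end{quote}

\section{Introduction and previous work}

Continuum percolation began with Gilbert's model of a network of randomly placed radio stations~\cite{G61}. Let $X=(X_i)_{i\in I}$ be a stationary point process in $\R^d$ whose intensity is proportional to a parameter $\la>0$. Give its points independent radii $\varrho_i$, distributed as a variable $\varrho\ge0$ with $\P(\varrho>0)>0$. The \emph{Boolean model} is
\[
\mathcal C=\bigcup_{i\in I}B_{\varrho_i}(X_i).
\]
Its connected components are called \emph{clusters}, and $C_o$ is the cluster of the origin. We measure $C_o$ by its volume $|C_o|$, its diameter $\diam(C_o)$ and its number of points $X(C_o)$. As in~\cite{JTC}, we write $\la_{\rm vp},\la_{\rm dp},\la_{\rm np}$ for the infimum of those $\la$ at which the respective quantity is infinite with positive probability. We write $\la_{\rm v}(s),\la_{\rm d}(s),\la_{\rm n}(s)$ for the infimum of those $\la$ at which its $s$-th moment is infinite.

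For a Poisson process, the tail of $\varrho$ alone decides which of these critical intensities are positive, see~\cite{MR96,G08}. Jahnel, T\'obi\'as and Cali carried this over to \emph{Cox point processes}, that is, to Poisson processes with a random intensity measure $\la\Lambda$. They assume that $\Lambda$ is \emph{$\phi$-stabilizing}. Roughly, distant boxes of size $\alpha$ are then independent outside an event of probability $\phi(\alpha)$, and $\phi(\alpha)\to0$.

\begin{theorem}[{\cite[Theorem 2.6]{JTC}}]\label{thm:known}
Let $d\ge2$ and $s>0$, and let $X$ be a stationary Cox point process.
\begin{enumerate}
\item If $\Lambda$ is $\phi$-stabilizing and $\E[\varrho^d]<\infty$, then $\la_{\rm vp},\la_{\rm dp},\la_{\rm np}>0$.
\item If in addition $\E[\varrho^{d+s}]<\infty$ and $\int_0^\infty\alpha^{s-1}\phi(\alpha)\,d\alpha<\infty$, then $\la_{\rm v}(s/d),\la_{\rm d}(s)>0$.
\item If $\Lambda$ is ergodic and $\E[\varrho^{d+s}]=\infty$, then $\la_{\rm v}(s/d)=\la_{\rm d}(s)=\la_{\rm n}(s/d)=0$.
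\end{enumerate}
\end{theorem}

In~\cite[Section 3.1.3]{JTC} they ask what can go wrong without stabilization. Can an ergodic environment have percolation threshold zero although space is not covered? Can the conclusion of Part~(3) hold although $\E[\varrho^{d+s}]<\infty$? They also point to environments made of infinite lines as important examples outside their theory.

Most work on Cox percolation concerns environments with short-range dependence. Non-trivial phase transitions for constant radii were obtained in~\cite{HJC19}, and sharpness for a class of finite-range environments in~\cite{HJM}. For infinite lines, both phases were shown to exist for a Manhattan grid model in~\cite{JJV}, and very recently for the isotropic Poisson line process in the plane with constant radii in~\cite{PL26}. On the other hand, a Cox process with critical radius zero was designed in~\cite{BY13}. The results on lines suggest that the standard isotropic models of stochastic geometry behave like the Poisson process, and that a subcritical phase is lost only in degenerate or tailor-made environments.

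We show that this is false. We consider Poisson flats of every dimension, the basic isotropic environments with infinite-range dependence, and find that the existence of a subcritical phase depends on whether the flats have more or less than half the dimension of the space.

\section{Setting and main results}

Let $1\le m\le d-1$ and write $q=d-m$. A \emph{flat} is an $m$-dimensional affine subspace of $\R^d$. Let $\nu=\nu_{d,m}$ be the measure on flats obtained by choosing an $m$-dimensional linear subspace $V$ uniformly and shifting it by a Lebesgue distributed vector of $V^\perp$. Up to a factor, $\nu$ is the only locally finite measure on flats that is invariant under rigid motions~\cite[Chapter 13]{SW08}. For $\mu>0$, let $\Xi$ be a Poisson process with intensity measure $\mu\nu$, and put
\[
\Lambda(\cdot)=\sum_{F\in\Xi}\mathcal H^m(F\cap\cdot\,),
\]
where $\mathcal H^m$ is $m$-dimensional Hausdorff measure. From now on $X$ is the Cox point process with intensity measure $\la\Lambda$. In other words, every flat carries an independent Poisson process of intensity $\la$. The environment is stationary, isotropic and mixing, see Section~\ref{sec:prelim}. Let
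\[
\theta(\la)=\P(\diam(C_o)=\infty).
\]
Constants $c,C>0$ may change from line to line. Unless indicated by a subscript, they depend only on $d$, $m$, $\mu$ and the law of $\varrho$.

\begin{theorem}[No subcritical phase]\label{thm:zero}
Let $2m>d$. For every $\mu>0$, every radius distribution and every $\la>0$, almost surely some cluster has infinite volume, infinite diameter and infinitely many points. In particular, all the critical intensities are zero. Moreover,
\begin{equation}\label{eq:lower}
\theta(\la)\ge\exp\big(-e^{C/\la}\big)\qquad\text{for all }\la\le1.
\end{equation}
If $\varrho$ is bounded, then also
\begin{equation}\label{eq:upper}
\theta(\la)\le\exp\big(-e^{c/\la}\big)\qquad\text{for all sufficiently small }\la.
\end{equation}
\end{theorem}

If $\E[\varrho^d]<\infty$, then almost surely $\mathcal C\ne\R^d$ by~\cite[Proposition 2.1]{JTC}. So both questions above have a positive answer, already for constant radii. Below half the dimension the behaviour is the opposite.

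\begin{theorem}[Subcritical phase]\label{thm:pos}
Let $2m<d$, let $\mu>0$ and let $\varrho$ be bounded. For every $s>0$ there are $\la_s>0$ and $C_s<\infty$ such that
\[
\P(\diam(C_o)\ge R)\le C_sR^{-s}\qquad\text{for all }R\ge1\text{ and }\la\le\la_s.
\]
Consequently $\la_{\rm vp},\la_{\rm dp},\la_{\rm np}$ are positive, and so are $\la_{\rm v}(s),\la_{\rm d}(s),\la_{\rm n}(s)$ for every $s>0$.
\end{theorem}

For flats of dimension at least two, the decay in Theorem~\ref{thm:pos} is never faster than polynomial.

\begin{prop}[Heavy tails]\label{prop:tail}
Let $m\ge2$. For every $\la\le1$ and $R\ge1$,
\[
\P(\diam(C_o)\ge R)\ge c_\la R^{-C/\la}.
\]
Further, $\la_{\rm v}(s),\la_{\rm d}(s),\la_{\rm n}(s)\le C/s$ for all $s\ge C$.
\end{prop}

We briefly describe the proofs. If $2m>d$, a flat that is almost parallel to a fixed reference flat stays close to it along a wide, infinite tube. These tubes form a connected network, however rare they are. Inside this network, flats of larger slope form a much finer connected network, and so on. After $k\asymp1/\la$ such steps, we obtain a network on which $k$ flats run side by side and together carry enough points to percolate. The scales grow by a fixed power at each step, which produces the double exponential.

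If $2m<d$, two random flats through a common point stay close on a set of finite expected volume. We count paths, but skip every part of a path that lies where several previously met flats come together. Skipping costs a bounded factor per step.

The first proof decouples distant boxes by discarding the few lines that they share. This device comes from the study of Poisson cylinders~\cite{TW12,HST15}. The connectedness of cylinder networks at every intensity is due to Broman and Tykesson~\cite{BT16}; we need only a simple directed version, which we prove. In the second proof, the reduction of a path to a sparse subset of small entropy is in the spirit of~\cite{R15}.

The classification is complete in odd dimensions. The borderline case $d=2m$ is known for $d=2$ by~\cite{PL26}, and we do not settle it for $d\ge4$. We also do not treat unbounded radii in Theorem~\ref{thm:pos}.

\section{Examples}

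\subsection{Environments without a subcritical phase}

\begin{example}[Planes in space]
Take $d=3$ and $m=2$, so that $\Lambda$ is the area measure of the Poisson plane tessellation. By Theorem~\ref{thm:zero}, the model percolates however sparse the planes and the points are, and however small the balls. The proof uses only points in a slab whose thickness is comparable to one radius. The same holds for Poisson hyperplanes in every dimension $d\ge3$. In contrast, the model on Poisson lines in $\R^2$ has a subcritical phase~\cite{PL26}.
\end{example}

\begin{example}[Other directional distributions]
For a Poisson process of parallel planes in $\R^3$, percolation at all intensities has a trivial cause. For each $k$, some $k$ planes lie arbitrarily close to each other along their entire extent. In the isotropic model this never happens, and no finite family of flats with bounded radii is claimed to percolate. By monotonicity in the intensity measure, the statements of Section~2 extend to every directional distribution whose density is bounded away from zero and infinity.
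\end{example}

\subsection{Environments with a subcritical phase}

\begin{example}[Critical intensities that do not coincide]
Let $2\le m<d/2$, for instance $m=2$ and $d=5$, and take constant radii. For large $\la$ the points on a single flat percolate, so $\la_{\rm dp}<\infty$. Theorem~\ref{thm:pos} and Proposition~\ref{prop:tail} give
\[
0<\la_{\rm d}(s)<\la_{\rm dp}\quad\text{for all large }s,\qquad\lim_{s\to\infty}\la_{\rm d}(s)=0.
\]
Thus the moment thresholds take infinitely many different values, and exponential decay fails at every intensity. This is unlike the finite-range environments of~\cite{HJM}.
\end{example}

\subsection{Correlations of the directing measure}
The covariance of $\Lambda(B_1(o))$ and $\Lambda(B_1(x))$ equals
\[
\mu\int\mathcal H^m(F\cap B_1(o))\,\mathcal H^m(F\cap B_1(x))\,\nu(dF),
\]
which is of order $|x|^{-q}$ for large $x$. It is never integrable, and it is square integrable precisely when $2m<d$. Its rate of decay alone does not decide the matter, since it is $1/|x|$ both for lines in $\R^2$ and for planes in $\R^3$.

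\section{Proofs}

Balls $B_r(x)$ are closed and Euclidean, and $v_j$ is the volume of the unit ball in $\R^j$. Two lattice sites are \emph{adjacent} if their distance in the maximum norm is $1$, and lattice paths are taken with respect to this relation. A dilation of space only multiplies $\mu$, $\la$ and $\varrho$ by constants, so we may choose the unit of length freely.

\subsection{The invariant measure}\label{sec:prelim}

For a $q\times m$ matrix $A$ and $b\in\R^q$, let $F_{A,b}=\{(x,Ax+b)\colon x\in\R^m\}$. We write $\|A\|$ for the operator norm.

\begin{lemma}\label{lem:nu}
The following hold for all $1\le m<d$.
\begin{enumerate}
\item The flats meeting $B_r(x)$ have measure $v_qr^q$.
\item The flats meeting both $B_r(x)$ and $B_t(y)$ have measure at most $Cr^q\big((r+t)/|x-y|\big)^q$.
\item On $\{F_{A,b}\colon\|A\|\le1\}$ we have $\nu\ge c\,dA\,db$.
\end{enumerate}
\end{lemma}

\begin{proof}
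Given $V$, the shifts for which the flat meets $B_r(x)$ form a ball of radius $r$ in $V^\perp$. This gives~(1). If the flat also meets $B_t(y)$, then the projection of $x-y$ onto $V^\perp$ has length at most $r+t$. The projection of a uniform unit vector onto $\R^q$ has a density that is bounded near the origin, and (2) follows. In the coordinates $(A,b)$, the measure $\nu$ has a continuous positive density, which does not depend on $b$ by translation invariance. This gives~(3).
\end{proof}

By Part~(2), the probability that some flat of $\Xi$ meets two given balls tends to zero as the balls move apart. Hence the model is mixing, and in particular ergodic.

\subsection{Proof of Theorem~\ref{thm:zero}}

\subsubsection{Reduction to a lattice model}\label{sec:cells}
Choose $r>0$ with $\P(\varrho\ge r)>0$, and choose the unit of length so that $r=2\sqrt d$. Call a point of $X$ \emph{large} if its radius is at least $r$. Let $2\le n\le m$. For $z\in\Z^n$ define
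\[
K'_z=(z+[0,1)^n)\times[0,1)^{m-n}\subset\R^m,\qquad K_z=K'_z\times[-1,1]^q\subset\R^d.
\]
The cells $K_z$ are disjoint, and the balls of large points in adjacent cells overlap. We say that $F_{A,b}$ \emph{covers} $z$ if $|Ax+b|\le1$ on $K'_z$. In this case $\mathcal H^m(F_{A,b}\cap K_z)\ge1$.

Let $k\ge1$ be an integer and put
\begin{equation}\label{eq:p}
p=1-\exp\big(-\la k\,\P(\varrho\ge r)\big).
\end{equation}
Given $\Xi$, the cells contain large points independently, and they do so with probability at least $p$ at sites covered by $k$ flats. We can therefore construct a Bernoulli site percolation $\omega$ on $\Z^n$ with parameter $p$, independent of $\Xi$, such that
\begin{equation}\label{eq:coupling}
z\text{ is open and covered by at least }k\text{ flats}\quad\Longrightarrow\quad K_z\text{ contains a large point}.
\end{equation}

Now let $2m>d$. Then $n=q+1$ satisfies $2\le n\le m$, and we fix this value. Put
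\[
h=\sqrt n,\qquad M=9h+\sqrt m,\qquad\beta=(m+1)q,
\]
and note that $\beta\ge3q$. For $w\ge1$, let
\[
\mathcal A_w=\{F_{A,b}\colon1/2<Mw\|A\|\le1\}.
\]
Let $A'$ consist of the first $n$ columns of $A$. For almost every $F=F_{A,b}$ the matrix $A'$ has rank $q$, so
\[
\ell(F)=\{x\in\R^n\colon A'x+b=0\}
\]
is a line in $\R^n$.

\begin{lemma}\label{lem:lines}
A flat $F\in\mathcal A_w$ covers every site within distance $9hw$ of $\ell(F)$. The lines $\ell(F)$, $F\in\Xi\cap\mathcal A_w$, form a Poisson process with intensity measure $\tau(w)\nu_{n,1}$, where $\tau(w)\ge cw^{-\beta}$. For any family of pairwise disjoint sets $\mathcal A_w$, the sum of the $\tau(w)$ is at most $C$.
\end{lemma}

\begin{proof}
If $z$ is within distance $9hw$ of $\ell(F)$ and $x\in K'_z$, then $|Ax+b|\le\|A\|(9hw+\sqrt m)\le1$.

Rigid motions of $\R^n$, extended by the identity in the other coordinates, preserve $\nu$ and $\mathcal A_w$ and commute with $F\mapsto\ell(F)$. So the intensity measure of the lines is invariant. If $\ell(F)$ meets the unit ball of $\R^n$, then $F$ meets that of $\R^d$. Hence the intensity measure is locally finite and thus a multiple of $\nu_{n,1}$, and the bound on the sum follows as well.

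Finally, $\ell(F_{A,b})$ meets the unit ball if and only if $-b$ lies in the image of this ball under $A'$. The image has volume $v_q\det(A'A'^{\sf T})^{1/2}$, which is homogeneous of degree $q$ in the $mq$ entries of $A$. Integrating over $1/2<Mw\|A\|\le1$ and using Lemma~\ref{lem:nu}(3) gives $\tau(w)\ge cw^{-mq-q}$.
\end{proof}

\subsubsection{A hierarchy of networks}
Let $L$ be a large integer, to be fixed in Lemma~\ref{lem:prob}, and put
\[
g=2\beta,\qquad w_0=L,\qquad w_i=w_{i-1}^g\quad(i\ge1).
\]
The flats in $\Xi\cap\mathcal A_{w_{i-1}}$, and their lines, are said to be of \emph{class $i$}. The classes are disjoint and hence independent. An \emph{$i$-path} is a path in $\Z^n$ each of whose sites is open and is covered by a flat of each of the classes $1,\dots,i$.

The \emph{nodes of level $i$} are the points of $w_i\Z^n$. Two such nodes $z,z'$ are \emph{neighbours} if $|z-z'|_\infty\le w_i$, which includes $z=z'$. We define recursively which nodes are \emph{good}, and we attach to every node a set of sites called its \emph{anchors}. A node that is not good is \emph{bad}.

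A node $z$ of level $0$ is good if all sites in $B_{2hw_0}(z)$ are open. Its only anchor is $z$.

Now let $z$ be a node of level $i\ge1$, and abbreviate $W=w_i$ and $w=w_{i-1}$.
\begin{itemize}
\item For a line $\ell$ meeting $B_W(z)$, its \emph{track} $T_z(\ell)$ is the set of nodes of level $i-1$ whose distance in the maximum norm from the segment $\ell\cap B_{5hW}(z)$ is at most $w$. A track is connected with respect to the neighbour relation.
\item A \emph{rail at $z$} is a line of class $i$ that meets $B_W(z)$ and whose track consists of good nodes.
\item The anchors of $z$ are the anchors of the nodes in the tracks of rails at $z$.
\item The node $z$ is good if, for every neighbour $z'$ of $z$ and all nodes $y,y'\in B_{3W}(z)$ of level $i-1$ with $|y-y'|\ge W/2$, some rail at $z'$ passes within distance $1/2$ of the segment $[y,y']$.
\end{itemize}
By induction, the goodness of a node $z$ of level $i$ is an increasing function of $\omega$ in $B_{8hw_i}(z)$ and of the lines of classes at most $i$ that meet this ball. Also by induction, the anchors of $z$ lie in this ball, and a good node has at least one anchor.

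\begin{lemma}\label{lem:move}
Let $z$ be a good node of level $i$ and let $z'$ be a neighbour of $z$. Then every anchor of $z$ is joined to some anchor of $z'$ by an $i$-path in $B_{8hw_i}(z)$.
\end{lemma}

\begin{proof}
This is clear for $i=0$. Let $i\ge1$. The given anchor is an anchor of a node $y_0\in T_z(\ell)$, where $\ell$ is a rail at $z$.

The line $\ell$ contains a segment of length $W$ inside $B_{2W}(z)$. Round its endpoints to nearest nodes $y,y'$ of level $i-1$. Then $y,y'\in B_{3W}(z)$ and $|y-y'|\ge W/2$, and every point of $[y,y']$ is within $w/2$ of that segment in the maximum norm. As $z$ is good, some rail $\ell'$ at $z'$ passes within distance $1/2$ of a point $x\in[y,y']$. A node $y_1$ of level $i-1$ nearest to $x$ lies in both $T_z(\ell)$ and $T_{z'}(\ell')$.

Go from $y_0$ to $y_1$ through neighbouring nodes of $T_z(\ell)$, all of which are good. By induction, we obtain an $(i-1)$-path from the given anchor to an anchor of $y_1$, which is an anchor of $z'$. This path stays within distance $8hw$ of the track. So it lies in $B_{8hW}(z)$ and within distance $9hw$ of $\ell$. By Lemma~\ref{lem:lines}, the flat belonging to $\ell$ covers all its sites, and it is an $i$-path.
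\end{proof}

\begin{lemma}\label{lem:prob}
Put $\kappa=2ng$. For $L$ large enough there is $p_0=p_0(L)<1$ such that, whenever $p\ge p_0$, every node of level $i\ge0$ is bad with probability at most $w_i^{-\kappa}$.
\end{lemma}

\begin{proof}
Once $L$ is fixed, the case $i=0$ holds for $p$ close to $1$. The induction step will require only that $L$ is large, independently of $i$ and $p$. So assume the bound at level $i-1$, where it reads $w^{-\kappa}=W^{-2n}$. Let $z$ be a node of level $i$ and put $J=2g+1$.

\emph{Step 1: the bad nodes of level $i-1$ are localized.} Fix $J$ nodes of level $i-1$ at mutual distances greater than $w^3$, and consider the balls of radius $8hw$ around them. Call a line \emph{shared} if it meets two of these balls. By Lemma~\ref{lem:nu}(2) for lines in $\R^n$ and by Lemma~\ref{lem:lines}, the expected number of shared lines, in all classes together, is at most $CJ^2w^{-q}\le1$.

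Delete the shared lines. This cannot turn a bad node into a good one, and it makes the states of the $J$ nodes independent. The new configuration has the law of the old one conditioned on an event of probability at least $e^{-1}$. So each node is now bad with probability at most $eW^{-2n}$. Hence all $J$ nodes were bad with probability at most $(eW^{-2n})^J$.

Let $H$ be the event that the bad nodes of level $i-1$ in $B_{7hW}(z)$ are contained in fewer than $J$ balls of radius $w^3$. If $H$ fails, there are $J$ bad nodes in $B_{7hW}(z)$ at mutual distances greater than $w^3$. A union bound gives
\[
\P(H^{\rm c})\le(CW^n)^J(eW^{-2n})^J\le CW^{-\kappa-n}.
\]

\emph{Step 2: finding rails.} Condition on $\omega$ and on the classes below $i$, and suppose that $H$ occurs. Fix $z',y,y'$ as in the definition of a good node. We claim that the lines that meet $B_W(z')$ and pass within distance $1/2$ of $[y,y']$ have $\nu_{n,1}$-measure at least $cW$.

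Indeed, $|y-z'|\le CW$. So with probability at least $c$, a uniform direction $e$ makes an angle at least $c$ with $[y,y']$ and is such that $y+\R e$ meets $B_{W/2}(z')$. For such $e$, project the initial piece of $[y,y']$ of length $W/4$ onto $e^\perp$. The $1/2$-neighbourhood of this projection in $e^\perp$ has volume at least $cW$, and every line with direction $e$ through it has the two required properties. This proves the claim.

The lines that come within distance $hw$ of one of the balls provided by $H$ have measure at most $CJw^{3q}\le CW^{1/2}$. Every other line of class $i$ that meets $B_W(z')$ is a rail at $z'$. Hence the number of rails at $z'$ within distance $1/2$ of $[y,y']$ dominates a Poisson variable with mean at least $\tau(w)cW\ge cW^{1/2}$. There are at most $CW^{2n}$ choices of $(z',y,y')$, and therefore
\[
\P(z\text{ is bad})\le CW^{-\kappa-n}+CW^{2n}e^{-c\sqrt W}\le W^{-\kappa}
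\]
when $L$ is large.
\end{proof}

\subsubsection{Percolation at every intensity}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:zero} and of~\eqref{eq:lower}]
By~\eqref{eq:p}, there is a constant $K$ such that $k=\lceil K/\la\rceil$ gives $p\ge p_0$. Consider the event that, for every $i\ge k$, all nodes of level $i$ in the cube $[-7hw_{i+1},7hw_{i+1}]^n$ are good. By Lemma~\ref{lem:prob}, it fails with probability at most
\[
\sum_{i\ge k}Cw_{i+1}^nw_i^{-\kappa}=\sum_{i\ge k}Cw_{i+1}^{-n}\le\frac12,
\]
provided that $L$ was chosen large enough.

Suppose that the event occurs, and let $i\ge k$. By Lemma~\ref{lem:move}, every anchor of the level-$i$ node $o$ is joined by an $i$-path to an anchor of any prescribed level-$i$ node in the cube. In particular, it is joined to a site at distance at least $w_{i+1}$ from the origin. Since the cube contains the track of a rail at the level-$(i+1)$ node $o$, it is also joined to an anchor of that node. Every $i$-path is a $k$-path. By induction on $i$, some site in $B_{8hw_k}(o)$ is joined to arbitrarily distant sites by $k$-paths.

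Each site of a $k$-path is open and covered by $k$ distinct flats. By~\eqref{eq:coupling}, with probability at least $1/2$ there is thus an unbounded chain of overlapping balls of large points that starts in $B_{Cw_k}(o)$. Its cluster has infinite volume, infinite diameter and infinitely many points. By ergodicity, such a cluster exists almost surely.

The union of all such clusters is a stationary random set. With probability at least $1/2$, it occupies volume at least $1$ in $B_{Cw_k+r}(o)$. Hence it contains the origin with probability at least $cw_k^{-d}=cL^{-dg^k}$. This shows that all critical intensities vanish, and it gives~\eqref{eq:lower}.
\end{proof}

\subsubsection{The upper bound on the percolation probability}

\begin{proof}[Proof of~\eqref{eq:upper}]
Choose the unit of length so that $\varrho\le1/2$. A \emph{chain} is a sequence of points of $X$ with consecutive distances at most $1$. For $R\ge1$, let $\mathrm{Cr}(x,R)$ be the event that some chain starts in $B_R(x)$ and ends outside $B_{2R}(x)$. It depends only on the points in $B_{3R}(x)$. Let $\pi_j(R)$ be the supremum of its probability over all $x$ and all ways of adding at most $j$ deterministic flats to $\Xi$. Then $\theta(\la)\le\pi_0(R)$.

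Let $R$ be large. A chain realizing $\mathrm{Cr}(x,R^3)$ comes within distance $1$ of each of the spheres of radius $(1+t/8)R^3$ around $x$, for $t=1,\dots,7$. Hence there are points $x_1,\dots,x_7$ of the grid $x+(R/\sqrt d)\Z^d$, at mutual distances at least $R^3/10$, such that all events $\mathrm{Cr}(x_t,R)$ occur. There are at most $CR^{14d}$ choices for these points.

For a fixed choice, the number of flats of $\Xi$ that meet two of the balls $B_{3R}(x_t)$ is Poisson with mean at most $C/R$, by Lemma~\ref{lem:nu}(2). Given these flats, the seven events are independent. If there are at most $27d$ such flats, each event has conditional probability at most $\pi_{j+27d}(R)$. Therefore
\[
\pi_j(R^3)\le CR^{14d}\big(\pi_{j+27d}(R)^7+R^{-27d}\big).
\]
So there is a constant $R_0\ge e$ such that, for $R\ge R_0$ and all $j$,
\[
\pi_{j+27d}(R)\le R^{-4d}\quad\Longrightarrow\quad\pi_j(R^3)\le(R^3)^{-4d}.
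\]
Bounding by the expected number of points gives $\pi_j(R_0)\le C\la(1+j)R_0^d$. For small $\la$, this is at most $R_0^{-4d}$ when $j=27dt$ and $t=\lfloor c/\la\rfloor$. Applying the implication $t$ times yields $\theta(\la)\le R_0^{-4d\cdot3^t}$, and~\eqref{eq:upper} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pos}}

Let $2m<d$, so that $m-q\le-1$. Choose the unit of length so that $\varrho\le1/2$. A site $z\in\Z^d$ is \emph{occupied} if the cube $z+[0,1)^d$ contains a point of $X$, and a flat \emph{hits} $z$ if it meets this cube. Given $\Xi$, sites are occupied independently, and
\begin{equation}\label{eq:occ}
\P(z\text{ is occupied}\mid\Xi)\le C\la\,\#\{F\in\Xi\colon F\text{ hits }z\}.
\end{equation}
Let $\mathcal K$ be the set of sites joined to $o$ by a path of occupied sites. Overlapping balls have their centres in equal or adjacent cubes, so it suffices to control $\mathcal K$. Put
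\[
a=\frac1{4d},\qquad\gamma=\frac a4,\qquad\eta=\frac1{16d+4}.
\]
Let $k\ge2$ be an integer, to be chosen at the end. Constants without subscript do not depend on $k$.

\subsubsection{Witnesses}
Let $\bx=(x_1,\dots,x_i)$ be a sequence of distinct sites, and let $\Xi(\bx)$ be the set of flats of $\Xi$ that hit at least one of them. The \emph{root} of $F\in\Xi(\bx)$ is the first $x_j$ that it hits. We define two sets of sites.
\begin{itemize}
\item A dyadic cube of $\Z^d$ of side $2^l$, $l\ge0$, is \emph{crowded} if at least $2^{\gamma l}$ flats of $\Xi(\bx)$ have their root within distance $2^l$ of it. Let $U(\bx)$ be the union of the crowded cubes.
\item A site $y$ is \emph{dangerous} if, for some $t\ge1$, at least $k$ flats of $\Xi(\bx)$ pass within distance $t$ of $y$ and have their root at distance at least $t^{1/a}$ from $y$. Let $D(\bx)$ be the set of dangerous sites.
\end{itemize}
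Put $G(\bx)=\{x_1,\dots,x_i\}\cup U(\bx)\cup D(\bx)$. These sets are determined by $\bx$ and $\Xi(\bx)$, and they grow when $\bx$ is extended. We write $G_j=G(x_1,\dots,x_j)$, $G_0=\varnothing$ and $\Delta G_j=G_j\setminus G_{j-1}$, and likewise for $U$ and $D$.

We call $\bx$ a \emph{witness} if $x_1=o$, all its sites are occupied, and for every $j<i$ the site $x_{j+1}$ lies outside $G_j$ and is adjacent to a site of $\Delta G_j$. Initial segments of a witness are witnesses, and $x_j\in\Delta G_j$ for all $j$.

\begin{lemma}\label{lem:witness}
The following statements hold.
\begin{enumerate}
\item For every $y\in\mathcal K$ there is a witness $(x_1,\dots,x_i)$ with $y\in\Delta G_i$.
\item If $x\notin G(\bx)$ and $t\ge1$, then at most $k+2t^{1/4}$ flats of $\Xi(\bx)$ pass within distance $t$ of $x$.
\item There is $\alpha=\alpha(d)$ such that $\prod_{j\le i}(1+\#\Delta U_j)\le e^{\alpha\#\Xi(\bx)}$ for every $\bx$.
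\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a self-avoiding occupied path from $o$ to $y$, and put $x_1=o$. Suppose that $x_1,\dots,x_j$ have been chosen on the path and that, from $x_j$ on, the path avoids $G_{j-1}$. If $y\in G_j$, then $y\in\Delta G_j$ and we stop. Otherwise, the last site of the path in $G_j$ lies in $\Delta G_j$, and we let $x_{j+1}$ be its successor. The procedure ends because the path is finite.

(2) Since $x$ is not dangerous, fewer than $k$ of these flats have their root at distance at least $t^{1/a}$ from $x$. Choose $l$ with $t^{1/a}\le2^l<2t^{1/a}$. The dyadic cube of side $2^l$ containing $x$ is not crowded, so fewer than $2^{\gamma l}\le2t^{1/4}$ flats have a closer root.

(3) Each cube becomes crowded at most once, so the product is at most the product of $1+\#Q$ over all crowded cubes $Q$. A root is within distance $2^l$ of at most $3^d$ dyadic cubes of side $2^l$. Hence at most $3^d2^{-\gamma l}\#\Xi(\bx)$ cubes of this side are crowded. We may take $\alpha=3^d\sum_{l\ge0}2^{-\gamma l}\log(1+2^{ld})$.
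\end{proof}

\subsubsection{Counting witnesses}
We count witnesses with an additional weight, which will be used to bound long jumps. For $y^*\in(\Z^d\setminus\{o\})\cup\{\infty\}$, put
\[
\psi(F)=\begin{cases}2|y^*|^\eta&\text{if }y^*\ne\infty\text{ and }\dist(y^*,F)\le(2|y^*|)^a,\\2&\text{otherwise.}\end{cases}
\]
Let $\mathcal W_i(y^*)$ be the set of witnesses of length $i$ all of whose sites have norm at most $|y^*|/2$. For $y^*=\infty$ this is no restriction.

\begin{lemma}\label{lem:count}
For all $i$, $y^*$, $k$ and $\la$,
\[
\E\Big[\sum_{\bx\in\mathcal W_i(y^*)}\ \prod_{F\in\Xi(\bx)}\psi(F)\Big]\le(C\la k^2)^i.
\]
\end{lemma}

\begin{proof}
Let $\Phi_j$ be the product of $e^\alpha\psi(F)$ over the flats with root $x_j$, and define
\[
S_i=\E\Big[\sum_{\bx\in\mathcal W_i(y^*)}\#\Delta G_i\prod_{j\le i}\frac{\Phi_j}{1+\#\Delta U_j}\Big].
\]
By Lemma~\ref{lem:witness}(3) and $\#\Delta G_i\ge1$, the expectation in the statement is at most $S_i$.

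Fix a deterministic sequence $\bx$ of length $i\ge0$ and a further site $x=x_{i+1}$ with $|x|\le|y^*|/2$. Let $\mathcal F$ be generated by $\Xi(\bx)$ and by the states of $x_1,\dots,x_i$. We claim that, on the event $\{x\notin G(\bx)\}$,
\begin{equation}\label{eq:step}
\E\big[\mathbf 1\{x\text{ is occupied}\}\,\Phi_{i+1}(1+\#\Delta D_{i+1})\bigm|\mathcal F\big]\le C\la k^2.
\end{equation}
The claim implies the lemma. Indeed, $\#\Delta G_{i+1}\le(1+\#\Delta U_{i+1})(1+\#\Delta D_{i+1})$. Moreover, a witness of length $i\ge1$ has at most $3^d\#\Delta G_i$ candidates for its next site, and these are $\mathcal F$-measurable. Hence $S_1\le C\la k^2$ and $S_{i+1}\le3^dC\la k^2S_i$.

It remains to prove~\eqref{eq:step}. Let $\nu_x$ be the restriction of $\nu$ to the flats hitting $x$. Given $\mathcal F$, the flats with root $x$ form a Poisson process $\Pi$ with an intensity measure $\sigma\le\mu\nu_x$. By Lemma~\ref{lem:witness}(2), at most $k+C$ flats of $\Xi(\bx)$ hit $x$. So by~\eqref{eq:occ}, we may replace the indicator in~\eqref{eq:step} by $C\la(k+\#\Pi)$.

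Let $y\in\Delta D_{i+1}$, and take $t$ and $k$ flats as in the definition of a dangerous site. One of these flats belongs to $\Pi$, and therefore $1\le t\le|y-x|^a$. Since $k\ge2$, a second flat also passes within distance $t$ of $y$. For $T\in\{1,2,4,\dots\}$ and a finite family $\Pi'$ of flats, let $Y_T(F,\Pi')$ be the number of sites $y$ with $T\le|y-x|<2T$ that are within distance $(2T)^a$ both of $F$ and of some flat in $\Xi(\bx)\cup\Pi'$. We have shown that
\begin{equation}\label{eq:newD}
\#\Delta D_{i+1}\le\sum_{F\in\Pi}\sum_TY_T(F,\Pi\setminus\{F\}).
\end{equation}

Only flats within distance $4T$ of $x$ matter for $Y_T$. By Lemma~\ref{lem:witness}(2), the family $\Xi(\bx)\cup\Pi'$ contains at most $C(k+\#\Pi')T^{1/4}$ of them. Each is within distance $(2T)^a$ of at most $CT^{m+aq}$ sites of $B_{2T}(x)$. By Lemma~\ref{lem:nu}(2), the flats $F$ within distance $(2T)^a$ of a given site $y$ with $|y-x|\ge T$ have $\nu_x$-measure at most $CT^{-(1-a)q}$. Consequently
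\begin{equation}\label{eq:key}
\int Y_T(F,\Pi')\,\nu_x(dF)\le C(k+\#\Pi')\,T^{1/4+(m-q)+2aq}\le C(k+\#\Pi')\,T^{-1/4},
\end{equation}
because $2aq\le1/2$ and $m-q\le-1$. This is the only use of the assumption $2m<d$.

Next we include the weight $\psi$. If $y^*\ne\infty$, then $|x-y^*|\ge|y^*|/2$. So the set $N$ of flats within distance $(2|y^*|)^a$ of $y^*$ satisfies $\nu_x(N)\le C|y^*|^{-1/2}$, again by Lemma~\ref{lem:nu}(2). Since $Y_T\le CT^d$, we can interpolate with~\eqref{eq:key} to obtain
\begin{align*}
\int_NY_T(F,\Pi')\,\nu_x(dF)&\le C(k+\#\Pi')\,\big(T^{-1/4}\big)^{1-2\eta}\big(T^d|y^*|^{-1/2}\big)^{2\eta}\\
&=C(k+\#\Pi')\,T^{-1/8}|y^*|^{-\eta}.
\end{align*}
Hence, for every $y^*$,
\begin{equation}\label{eq:weighted}
\int\psi\,d\nu_x\le C,\qquad\int\psi(F)\sum_TY_T(F,\Pi')\,\nu_x(dF)\le C(k+\#\Pi').
\end{equation}

Weighting the law of $\Pi$ by $\Phi_{i+1}$ gives $\exp(\int(e^\alpha\psi-1)\,d\sigma)\le C$ times the law of a Poisson process $\tilde\Pi$ with intensity measure $e^\alpha\psi\sigma$. The mean of $\#\tilde\Pi$ is at most $C$. By~\eqref{eq:newD}, the Mecke formula~\cite[Theorem 4.1]{LP17} and~\eqref{eq:weighted}, the left-hand side of~\eqref{eq:step} is at most
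\[
C\la\,\E\Big[(k+\#\tilde\Pi)\Big(1+\sum_{F\in\tilde\Pi}\sum_TY_T(F,\tilde\Pi\setminus\{F\})\Big)\Big]\le C\la\,\E\big[(k+1+\#\tilde\Pi)^2\big]\le C\la k^2.\qedhere
\]
\end{proof}

\subsubsection{Existence of a subcritical phase and of moments}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Fix $s>0$. Choose $k$ with $\eta k\ge d+2s$. Then choose $\la_s\le1$ so that the factor $C\la k^2$ in Lemma~\ref{lem:count} is at most $\min(1/2,16^{-s})$ for $\la\le\la_s$. Let $R$ be large and put $I=\lfloor\log_{16}R\rfloor$, so that $4^I\le\sqrt R$. By Lemma~\ref{lem:count} with $y^*=\infty$, a witness of length $I$ exists with probability at most $16^{-sI}\le C_sR^{-s}$.

Suppose that there is no such witness, but $\mathcal K$ contains a site of norm at least $R$. By Lemma~\ref{lem:witness}(1), this site lies in $\Delta G_i$ for some witness of length $i<I$. For this witness, let $j\le i$ be minimal such that $\Delta G_j$ contains a site $y^*$ with $|y^*|\ge4^j\sqrt R$. By minimality, $x_1,\dots,x_j$ have norm at most $4^{j-1}\sqrt R+\sqrt d\le|y^*|/2$. Thus $\bx=(x_1,\dots,x_j)$ belongs to $\mathcal W_j(y^*)$, every root has distance between $|y^*|/2$ and $2|y^*|$ from $y^*$, and $y^*\in U(\bx)\cup D(\bx)$.

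If $y^*\in U(\bx)$, then a crowded cube containing $y^*$ has side at least $c|y^*|$, and hence $\#\Xi(\bx)\ge c|y^*|^\gamma$. If $y^*\in D(\bx)$, then $k$ flats of $\Xi(\bx)$ pass within distance $(2|y^*|)^a$ of $y^*$. In both cases
\[
\prod_{F\in\Xi(\bx)}\psi(F)\ge\min\big(2^{c|y^*|^\gamma},|y^*|^{\eta k}\big)\ge c_k|y^*|^{\eta k}.
\]
By Markov's inequality and Lemma~\ref{lem:count}, this situation has probability at most
\[
\sum_{|y^*|\ge\sqrt R}\ \sum_{j\ge1}2^{-j}c_k^{-1}|y^*|^{-\eta k}\le C_sR^{-(\eta k-d)/2}\le C_sR^{-s}.
\]
We conclude that $\P(\mathcal K\not\subset B_R(o))\le C_sR^{-s}$. A ball covering the origin has its centre in one of $3^d$ cubes, so the same bound, with a larger $C_s$, holds for $\P(\diam(C_o)\ge R)$.

As $s$ is arbitrary, any given moment of $\diam(C_o)$, and hence of $|C_o|$, is finite for small $\la$. For the number of points, note that $\Lambda(B_R(o))$ is at most $v_mR^m$ times a Poisson variable with mean $\mu v_qR^q$. Hence $\E[X(B_R(o))^{2s}]\le C_sR^{2ds}$ for $R\ge1$ and $\la\le1$. By the Cauchy--Schwarz inequality,
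\[
\E[X(C_o)^s]\le C_s+C_s\sum_{j\ge0}2^{jds}\,\P(\diam(C_o)\ge2^j)^{1/2},
\]
which is finite for $\la\le\la_{2ds+1}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tail}}

\begin{proof}
We use the cells of Section~\ref{sec:cells} with $n=2$. Choose a constant $K$ such that $k=\lceil K/\la\rceil$ makes the parameter in~\eqref{eq:p} at least some fixed supercritical value for site percolation on $\Z^2$.

Let $R$ be a positive integer. A flat $F_{A,b}$ with $|b|\le1/2$ and $\|A\|\le1/(2\sqrt m(R+1))$ covers all sites of $[-R,R]^2$. By Lemma~\ref{lem:nu}, these flats have measure between $cR^{-mq}$ and $C$. So $\Xi$ contains at least $k$ of them with probability at least $c_kR^{-kmq}$. Independently, with probability at least $c$, an open path of $\omega$ joins $o$ to the boundary of $[-R,R]^2$.

If both events occur, then by~\eqref{eq:coupling} every cell along this path contains a large point. The ball of a large point in $K_o$ covers the origin. Hence each of $\diam(C_o)$, $|C_o|$ and $X(C_o)$ is at least $cR$ with probability at least $c_kR^{-kmq}$. This proves the first assertion. It also shows that all three quantities have an infinite $s$-th moment when $s\ge kmq$. Given $s\ge2mq$, this applies to $\la=K/\lfloor s/(mq)\rfloor\le2Kmq/s$, which proves the second assertion.
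\end{proof}

\end{document}
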